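\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\title{Approximating $C^{1,0}$-foliations through Lipschitz foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kazez and Roberts which extends a contact structure on part of a closed 3-manifold across a $C^{1,0}$-foliation of the remainder. One averaging formula replaces the foliation by a nearby, conjugate foliation with Lipschitz tangent plane field. A single linear deformation of that foliation is contact, and can be joined to the given contact structure by linear interpolation.
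\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Thurston \cite{ET} approximate every cooriented $C^2$-foliation of a closed oriented 3-manifold, apart from the product foliation of $S^1\times S^2$, by positive and negative contact structures. They first create a contact region and then spread it along the leaves. Kazez and Roberts \cite{KR1} carried the second step over to $C^{1,0}$-foliations, whose tangent plane fields are merely continuous. Their main result, Theorem~6.10 of \cite{KR1}, extends a contact structure from a submanifold $V$ to the whole manifold, provided that the complement carries a foliation whose leaves all reach $V$ and which satisfies a slope inequality along $\partial V$. The purpose of this paper is to give a short proof of that theorem.

The difficulty is that the contact condition involves a derivative of the plane field. Kazez and Roberts work around this one flow box at a time. They smooth the leaves, build an ordered flow box decomposition, blow up the leaves containing its horizontal faces, and extend a confoliation over each box in turn using a list of local models. A further theorem of \cite{ET} makes the resulting confoliation contact. The same procedure is used in \cite{KR2}. Bowden \cite{Bowden} instead transports contactness along ribbons, arranges the holonomy around the cells of a polyhedral decomposition, and fills in the cells. The last two papers also create the initial contact region for a general foliation, a problem which we do not address. Massoni and Zung \cite{MZ} have recently treated manifolds with boundary.

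We remove the difficulty at the outset. Theorem~\ref{lipschitz} shows that any $C^{1,0}$-foliation can be moved slightly, along a transverse flow, so that its tangent plane field becomes Lipschitz and stays close to the original one. A Lipschitz 1-form has a bounded exterior derivative, and this is enough for the linear deformation theory of smooth foliations to apply. The perturbations associated to different leafwise paths can then simply be added. No decomposition into cells, blow-up of leaves, or induction is needed.

Several of the ingredients are known. Deroin, Kleptsyn and Navas \cite[Th\'eor\`eme~D]{DKN} showed that a countable group acting on a compact 1-manifold is conjugate to a group of bi-Lipschitz maps. Lemma~\ref{transverse} is their observation, applied to holonomy maps; see also \cite[\S4.3.2]{DNR} and \cite{CK}. Averaging the graphs of plaques is a standard way of smoothing leaves \cite{KR1,KR3,Bowden}. Linear deformations are due to Eliashberg and Thurston, and Proposition~\ref{linear} is a linearized form of their propagation argument \cite[\S2.8]{ET}; for smooth foliations whose leaves meet the boundary, compare \cite[\S6]{BM}. Interpolation in a collar appears in \cite[Lemma~6.9]{KR1}. What appears to be new is Theorem~\ref{lipschitz}, which makes the plane field Lipschitz and not only the holonomy, together with its use here.

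\section{An overview}

Throughout, $M$ is a closed oriented Riemannian 3-manifold, and 3-forms are identified with functions by means of the volume form $\Omega$. We fix a smooth nonsingular flow $\Phi$, with generator $Z$ and time-$s$ map $\Phi_s$. All foliations and plane fields are cooriented and positively transverse to $\Phi$. In the language of \cite{KR1}, any two of them are $\Phi$-close. The \emph{form} of a plane field is its defining 1-form $\alpha$ with $\alpha(Z)=1$. Two plane fields are \emph{$\epsilon$-close} if their forms differ by less than $\epsilon$ at each point.

We quote one result from contact topology. It concerns smooth structures only, and it is the same result that Kazez and Roberts quote as their Theorem~2.2.

\begin{thm}[{\cite[\S\S3.2, 3.5]{ET}, with \cite{El,Et}}]\label{fillable}
Suppose that $\Phi$ preserves a volume form, and that $\xi_+$ and $\xi_-$ are smooth contact structures on $M$, positive and negative respectively, both positively transverse to $\Phi$. Then $(M,\xi_+)$ and $(-M,\xi_-)$ are weakly symplectically fillable and universally tight.
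\end{thm}

Consider a splitting $M=V\cup W$ into compact codimension-0 pieces with $V\cap W=\partial V=\partial W$. Corners are allowed: near a boundary point, $V$ is either a smooth half-space, or the union or intersection of two half-spaces with transverse boundaries. On each face of $\partial V$, let $\nu$ be the conormal pointing out of $V$.

\begin{definition}\label{decomposition}
A \emph{positive $(\xi_V,\F_W,\Phi)$ decomposition} of $M$ is such a splitting, together with a smooth positive contact structure $\xi_V$ on $V$ and a $C^{1,0}$-foliation $\F_W$ of $W$, with forms $\alpha_V$ and $\theta$, such that
\begin{enumerate}
\item $\F_W$ is \emph{$V$-transitive}: each point of $W$ is joined to $V$ by a path in a leaf, and
\item $\xi_V$ \emph{dominates} $\F_W$: on each closed face of $\partial V$,
\begin{equation}\label{dominate}
\nu\wedge\theta\wedge\alpha_V>0 .
\end{equation}
\end{enumerate}
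A \emph{negative} decomposition of $M$ is a positive decomposition of $-M$.
\end{definition}

\begin{remark}\label{compare}
This includes the decompositions in Theorem~6.10 of \cite{KR1}. There $\partial V$ is divided into a vertical part, tangent to $\Phi$, and a horizontal part, tangent to $\xi_V$. A contact structure is never tangent to an open piece of a surface, so under the hypotheses of that theorem the horizontal part is empty, as is noted in \cite[\S6]{KR1}. Horizontal faces occur in \cite{KR1} only for confoliations, namely during the induction and in the application to attracting holonomy. We prove that application separately in \S\ref{holonomy}.

On a vertical face, take oriented coordinates $(r,y,z)$ with $\nu=dr$ and $Z=\partial_z$. If $\xi_V$ and $\F_W$ cut the face in lines of slopes $dz/dy=m_V$ and $m_W$, then
\[
\nu\wedge\theta\wedge\alpha_V=(m_V-m_W)\,dr\wedge dy\wedge dz .
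\]
So \eqref{dominate} says that $\xi_V$ has the greater slope when seen from outside $V$. This is the inequality of Definition~6.4 of \cite{KR1}, and is the one used in the proofs there. Definition~6.2 of \cite{KR1} prints the opposite inequality, which is correct for slopes seen from inside $V$. We do not require $\partial V$ to be vertical, and we assume that $\Phi$ preserves volume only where this is stated.
\end{remark}

The main result, stated in full in \S\ref{construction}, is the following.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Given a positive $(\xi_V,\F_W,\Phi)$ decomposition, $\xi_V$ extends to a positive contact structure on $M$ transverse to $\Phi$. If $\xi_V$ may be changed in a collar of $\partial V$, the extension can be made arbitrarily $C^0$-close to $\F_W$ on $W$. If there is also a negative decomposition and $\Phi$ preserves volume, the resulting contact structures are weakly symplectically fillable and universally tight.}
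\medskip

After fixing notation in \S\ref{basics}, we construct the Lipschitz approximation in \S\ref{approximation}. In \S\ref{extension} we deform, glue and smooth Lipschitz forms, and in \S\ref{construction} we put these steps together.

\section{Foliation basics}\label{basics}

A \emph{$C^{1,0}$-foliation} $\F$ is a foliation with $C^1$ leaves whose tangent planes form a continuous plane field. Let $\theta$ be its form, and let $(u,z)\in\R^2\times\R$ be smooth local coordinates on $M$ with $Z=\partial_z$. Every interior point has a neighborhood
\[
B=\{(u,f(u,t)) : u\in D,\ t\in I\},
\]
called a \emph{flow box}, where $D$ is an open round disk, $I$ is a bounded open interval, $f$ is continuous and strictly increasing in $t$, and the graphs of the functions $f(\cdot,t)$ are the plaques of $\F$. Since $\theta=dz-d_uf$, the derivative $d_uf$ is continuous in $(u,t)$. We also regard $t$ as a continuous function on $B$, and we are free to reparametrize it by an increasing homeomorphism. Near a point common to two flow boxes $B_i$ and $B_j$, we have $t_i=h\circ t_j$ for an increasing homeomorphism $h$ between open intervals, called a \emph{transition map}.

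By Rademacher's theorem, a Lipschitz form is differentiable almost everywhere. Its exterior derivative is bounded and agrees with the distributional one. Statements involving such derivatives are always meant almost everywhere.

\begin{definition}
A foliation of an open set is \emph{Lipschitz} if its leaves are smooth and its form is locally Lipschitz. A \emph{Lipschitz contact form} is a locally Lipschitz 1-form $\alpha$ with $\alpha(Z)=1$ for which $\alpha\wedge d\alpha$ is locally bounded below by a positive constant.
\end{definition}

\begin{lemma}\label{frobenius}
The form of a Lipschitz foliation satisfies $\theta\wedge d\theta=0$. If the plaques of a flow box are parametrized by their height $t$ over the center of $D$, then $t$ is locally Lipschitz and $\theta\wedge dt=0$.
\end{lemma}

\begin{proof}
Along rays from the center of $D$, the functions $f(\cdot,t)$ solve a Lipschitz differential equation. By Gronwall's inequality, $|f(u,t)-f(u,t')|$ is locally comparable to $|t-t'|$, so $t$ is locally Lipschitz. Both $\theta$ and $dt$ restrict to zero on each plaque. Hence $d\theta$ and $dt$ vanish on $\ker\theta$ wherever $\theta$ and $t$ are differentiable.
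\end{proof}

\section{Lipschitz approximations}\label{approximation}

\begin{lemma}[after \cite{DKN}]\label{transverse}
The transverse coordinates of finitely many flow boxes can be chosen so that all transition maps are locally bi-Lipschitz.
\end{lemma}

\begin{proof}
Let $m$ be Lebesgue measure on the disjoint union of the intervals $I_i$. Choose countably many transition maps $h_1,h_2,\dots$ so that, for each ordered pair $(i,j)$, one of the identities $t_i=h_k\circ t_j$ holds near each point of $B_i\cap B_j$. For a finite measure $\lambda$, put $h_k^*\lambda(A)=\lambda(h_k(A\cap\operatorname{dom}h_k))$, and set
\[
P\lambda=\sum_{k\ge1}3^{-k}h_k^*\lambda,\qquad \mu=m+Pm+P^2m+\cdots .
\]
The operator $P$ at least halves total mass. So $\mu$ is finite, has no atoms, and is positive on intervals. Moreover $\mu\ge P\mu\ge3^{-k}h_k^*\mu$. If each $I_i$ is parametrized by $\mu$-length, $h_k$ is therefore $3^k$-Lipschitz. Every transition map agrees locally with some $h_k$, and so does its inverse.
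\end{proof}

Each flow box can be smoothed separately, but a given leaf then acquires slightly different positions in different boxes. We place it at their weighted mean.

\begin{thm}\label{lipschitz}
Let $\F$ be a $C^{1,0}$-foliation of an open set $O\subset M$, let $K\subset O$ be compact, and let $\epsilon>0$. There are an open set $O'$ with $K\subset O'\subset O$ and a local homeomorphism $g\colon O'\to O$ such that
\begin{enumerate}
\item $g$ moves each point along its flow line for time less than $\epsilon$, and
\item the pullback $\G=g^*\F$ is a Lipschitz foliation, $\epsilon$-close to $\F$ on $O'$.
\end{enumerate}
If $K=O=M$, then $g$ is a homeomorphism, increasing along flow lines.
\end{thm}

\begin{proof}
Cover $K$ by finitely many flow boxes $B_i\subset O$, with data $u_i,z_i,t_i,f_i$ as in Lemma~\ref{transverse}. Choose smooth functions $\phi_i\ge0$, compactly supported in $B_i$, with $\sum\phi_i=1$ on an open neighborhood $O'$ of $K$. Choose $s_0>0$ so that $\Phi_s(\supp\phi_i)\subset B_i$ for $|s|\le s_0$.

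Let $\tilde f_i$ be the convolution of $f_i$, in the variables $(u,t)$, with a nonnegative mollifier of radius $\delta$. We write $o(1)$ for quantities that tend uniformly to zero with $\delta$. On any fixed compact subset of the domain of $f_i$,
\[
\tilde f_i=f_i+o(1),\qquad d_u\tilde f_i=d_uf_i+o(1),\qquad \partial_t\tilde f_i>0 ,
\]
the last because $f_i$ is strictly increasing in $t$. The smooth function
\[
\tau_i(q,t)=z_i(q)-\tilde f_i(u_i(q),t)
\]
is the flow time from the smoothed plaque labeled $t$ to the point $q$. For $q\in O'$ and $|s|\le s_0$, put
\begin{equation}\label{mean}
G(q,s)=\sum_i\phi_i(q)\,\tau_i\bigl(q,t_i(\Phi_sq)\bigr).
\end{equation}
Since $f_i(u_i(q),t_i(\Phi_sq))=z_i(q)+s$, we have
\begin{equation}\label{time}
\tau_i\bigl(q,t_i(\Phi_sq)\bigr)=-s+o(1)\qquad\text{for } q\in\supp\phi_i .
\end{equation}
Thus $G$ is continuous, strictly decreasing in $s$, and equal to $-s+o(1)$. For small $\delta$ it has a unique zero $s=\sigma(q)$, and $\sigma$ is continuous and $o(1)$. Define $g(q)=\Phi_{\sigma(q)}(q)$, and define a 1-form on $O'$ by
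\[
\eta_q=\sum_i\bigl(\phi_i\,d_q\tau_i+\tau_i\,d\phi_i\bigr)\Big|_{(q,\;t_i(g(q)))} .
\]
Here $\tau_i=o(1)$ by \eqref{time}. Also $d_q\tau_i=dz_i-d_u\tilde f_i=\theta_q+o(1)$, where $\theta$ is the form of $\F$, because $d_uf_i$ and $t_i$ are uniformly continuous on compact sets. Hence $\eta=\theta+o(1)$. Now fix $\delta$ so small that $|\sigma|<\epsilon$, $\eta(Z)>0$, and $|\eta/\eta(Z)-\theta|<\epsilon$.

It remains to show that $\eta$ is locally Lipschitz and defines $g^*\F$. Fix $q_0\in O'$. Only the indices $i$ with $q_0\in\supp\phi_i$ matter near $q_0$; let $j$ be one of them. Near $g(q_0)$ we have $t_i=h_i\circ t_j$, with $h_i$ increasing and bi-Lipschitz. Put $w=t_j\circ g$ and, for $(q,t)$ near $(q_0,w(q_0))$,
\[
H(q,t)=\sum_i\phi_i(q)\,\tau_i(q,h_i(t)).
\]
By construction,
\[
H(q,w(q))=0\qquad\text{and}\qquad d_qH(q,w(q))=\eta_q .
\]
The function $H$ is smooth in $q$, and both $H$ and $d_qH$ are Lipschitz in $(q,t)$. Since $\partial_t\tilde f_i>0$ and the $h_i$ are bi-Lipschitz, there is $c>0$ with $H(q,t)-H(q,t')\ge c\,(t'-t)$ for $t<t'$. Therefore
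\[
c\,|w(q)-w(q')|\le|H(q,w(q'))|=|H(q,w(q'))-H(q',w(q'))|\le C\operatorname{dist}(q,q').
\]
So $w$ is Lipschitz near $q_0$, and hence so is $\eta$.

The level set $\{w=t\}$ is the zero set of $H(\cdot,t)$. Since $\eta(Z)>0$, the implicit function theorem shows that it is a smooth graph $z_j=F(u_j,t)$, with conormal $\eta$. As $H$ is continuous, increasing in $z_j$ and decreasing in $t$, the function $F$ is continuous and strictly increasing in $t$. These graphs thus fill a flow box around $q_0$, on which $g$ is the map
\[
(u,F(u,t))\longmapsto(u,f_j(u,t)).
\]
Hence $g$ is a local homeomorphism, increasing along flow lines, and $g^*\F$ has smooth leaves and form $\eta/\eta(Z)$.

Finally, suppose $O'=M$. For each $p$, the map $s\mapsto s+\sigma(\Phi_sp)$ is increasing with bounded displacement, so it is a homeomorphism of $\R$. Thus $g$ is a bijection of each flow line, and so is a homeomorphism of $M$.
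\end{proof}

\section{Basic extension results}\label{extension}

Call a foliation of an open set \emph{transient} if no nonempty compact subset is a union of leaves. If $\F_W$ is $V$-transitive, then its restriction to $\Int W$ is transient: a leafwise path from such a compact set to $\partial W$ could never leave the set.

\begin{prop}\label{linear}
Let $\theta$ be the form of a transient Lipschitz foliation of an open set $O$, and let $K\subset O$ be compact. There is a compactly supported Lipschitz 1-form $\beta$ on $O$, with $\beta(Z)=0$, such that
\[
Q(\beta):=\theta\wedge d\beta+\beta\wedge d\theta\ \ge\ 1\qquad\text{on }K .
\]
\end{prop}

\begin{proof}
All forms $\beta$ below are Lipschitz, are compactly supported in $O$, and vanish on $Z$. Call $p\in O$ \emph{good} if there are a neighborhood $U_p$ and a form $\beta_p$ with $Q(\beta_p)\ge0$ on $K$ and $Q(\beta_p)\ge1$ on $K\cap U_p$. The good points form an open set containing $O\setminus K$. We claim that if $p\ne q$ lie in one plaque of a flow box and $q$ is good, then $p$ is good. Granting this, the other points form a compact union of leaves, so there are none. Since $Q$ is linear, a finite sum of forms $\beta_p$ is then the required $\beta$.

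To prove the claim, choose affine coordinates $(x,y)$ on $D$ so that $(x,y,z)$ is positively oriented and $p,q$ lie over $(0,0),(0,1)$. Take $t$ as in Lemma~\ref{frobenius}, and let $t_0=t(p)$. Put $b=\kappa(y)\rho(x,t)$, where $\kappa,\rho\ge0$ are smooth, $\kappa(0)\rho(0,t_0)>0$, $\rho$ is supported near $(0,t_0)$, and $\kappa$ is supported near $[0,1]$ and is nondecreasing for $y\le1$. If these supports are tight enough, then $b$ has compact support in the box, and $b_y=\kappa'\rho$ is negative only inside $U_q$. Let
\[
\beta'=-e^{ky}\,b\,dx .
\]
Since $\theta\wedge dt=0$ and $\theta(\partial_z)=1$, we have $\theta\wedge d\beta'=e^{ky}(kb+b_y)\,dx\wedge dy\wedge dz$. As $d\theta$ is bounded on the support of $b$, there is a constant $C$, independent of $k$, with
\[
Q(\beta')\ \ge\ e^{ky}\bigl((k-C)b+b_y\bigr)\,dx\wedge dy\wedge dz .
\]
Take $k=C+1$. Then $Q(\beta')$ is bounded, is nonnegative outside $U_q$, and is at least a positive constant near $p$. For $A'\gg A\gg1$, the form $A\beta'+A'\beta_q$ shows that $p$ is good.
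\end{proof}

\begin{cor}\label{open}
Let $\F$ be a transient $C^{1,0}$-foliation of an open set $O$, and let $K\subset O$ be compact. On some fixed neighborhood of $K$, the form of $\F$ is a uniform limit of Lipschitz contact forms.
\end{cor}

\begin{proof}
Replace $K$ by a compact neighborhood, and take $\G$ and $g$ from Theorem~\ref{lipschitz}. If $\Lambda$ is a compact union of leaves of $\G$, then $g(\Lambda)$ is compact and meets each leaf of $\F$ in a set which is open and closed in that leaf. So $g(\Lambda)$ is a union of leaves, and must be empty. Thus $\G$ is transient. Let $\theta$ be its form and take $\beta$ from Proposition~\ref{linear}. By Lemma~\ref{frobenius}, for all small $s>0$,
\[
(\theta+s\beta)\wedge d(\theta+s\beta)=s\,Q(\beta)+s^2\beta\wedge d\beta\ \ge\ s/2\qquad\text{on }K. \qedhere
\]
\end{proof}

\begin{lemma}\label{glue}
Let $r$ be a Lipschitz function on $M$, and let $a<b$. Let $\alpha_0$ and $\alpha_1$ be Lipschitz contact forms defined near $\{r\le b\}$ and $\{r\ge a\}$ respectively, and suppose that
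\[
dr\wedge\alpha_1\wedge\alpha_0\ge c>0\qquad\text{on }\{a\le r\le b\}.
\]
Then there is a Lipschitz contact form on $M$ equal to $\alpha_0$ on $\{r\le a\}$ and to $\alpha_1$ on $\{r\ge b\}$.
\end{lemma}

\begin{proof}
For $0<\delta<b-a$, let $\alpha$ equal $\alpha_0$ where $r\le a$, equal $\alpha_1$ where $r\ge a+\delta$, and equal $\alpha_0+\frac{r-a}{\delta}(\alpha_1-\alpha_0)$ in between. This form is Lipschitz and $\alpha(Z)=1$. On the middle layer,
\[
\alpha\wedge d\alpha=\delta^{-1}\,dr\wedge\alpha_1\wedge\alpha_0+O(1),
\]
where the error is bounded independently of $\delta$. This is at least $1$ when $\delta$ is small. The two level sets bounding the layer have measure zero, since $dr\neq0$ almost everywhere on them.
\end{proof}

\begin{lemma}\label{smooth}
A Lipschitz contact form $\alpha$ on $M$ which is smooth near a closed set $A$ is a uniform limit of smooth positive contact forms that equal $\alpha$ on $A$.
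\end{lemma}

\begin{proof}
Say $\alpha\wedge d\alpha\ge c>0$. Choose a finite smooth partition of unity $\psi_0,\psi_1,\dots$, where $\psi_0$ equals $1$ on $A$ and is supported where $\alpha$ is smooth, and each other $\psi_i$ is supported in a chart. Put $\alpha^0=\alpha$. For $i>0$, let $\alpha^i$ be the convolution of $\alpha$, in the $i$th chart, with a nonnegative mollifier of radius $\delta$. On $\supp\psi_i$ we have $\alpha^i=\alpha+o(1)$, and $d\alpha^i$ is bounded independently of $\delta$. Moreover $\alpha_p\wedge d\alpha^i_p$ is an average, over $p'$ near $p$, of
\[
\alpha_p\wedge d\alpha_{p'}=\alpha_{p'}\wedge d\alpha_{p'}+o(1),
\]
so it is at least $c-o(1)$. The smooth form $\tilde\alpha=\sum\psi_i\alpha^i$ equals $\alpha$ on $A$ and satisfies $\tilde\alpha=\alpha+o(1)$. Since $\sum d\psi_i=0$,
\[
d\tilde\alpha=\sum\psi_i\,d\alpha^i+\sum d\psi_i\wedge(\alpha^i-\alpha)=\sum\psi_i\,d\alpha^i+o(1).
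\]
Hence $\tilde\alpha\wedge d\tilde\alpha\ge c-o(1)$.
\end{proof}

\section{The construction of $\xi$}\label{construction}

\begin{thm}[{Kazez--Roberts \cite[Theorem~6.10]{KR1}}]\label{main}
Suppose that $M$ has a positive $(\xi_V,\F_W,\Phi)$ decomposition.
\begin{enumerate}
\item There is a smooth positive contact structure $\xi_+$ on $M$, positively transverse to $\Phi$, which equals $\xi_V$ on $V$.
\item For every $\epsilon>0$ and every neighborhood $N$ of $\partial V$, there is a smooth positive contact structure $\xi_+$ on $M$, positively transverse to $\Phi$, which equals $\xi_V$ on $V\setminus N$ and is $\epsilon$-close to $\F_W$ on $W$.
\end{enumerate}
In the same way, a negative $(\xi_{V'},\F_{W'},\Phi)$ decomposition gives negative contact structures $\xi_-$. If both decompositions exist and $\Phi$ preserves a volume form, then $(M,\xi_+)$ and $(-M,\xi_-)$ are weakly symplectically fillable and universally tight.
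\end{thm}

\begin{proof}
We begin by making the domains of the two plane fields overlap. Extend $\alpha_V$ to a smooth contact form on a neighborhood of $V$, keeping $\alpha_V(Z)=1$. By \eqref{dominate}, the continuous vector field $X$ along $\partial V$ defined by $\iota_X\Omega=\theta\wedge\alpha_V$ satisfies $\nu(X)>0$ on every face. Approximate it by a smooth vector field on $M$ with the same property, and let $\Psi$ be the flow of that field.

Flowing $\partial V$ by $\Psi$ gives a two-sided collar. Let $r$ be the time coordinate on this collar, extended to be locally constant outside it, so that $V=\{r\le0\}$ and $W=\{r\ge0\}$. The function $r$ is Lipschitz. Indeed, each face has a smooth time function, whose differential along the face is a positive multiple of $\nu$, and near a corner $r$ is the maximum or minimum of two of these.

For small $\tau>0$, the diffeomorphism $\Psi_{-\tau}$ carries $\F_W$ to a foliation $\F_\tau$ of $\{r\ge-\tau\}$, which is transient on $O=\{r>-\tau\}$. As $\tau\to0$, this diffeomorphism tends to the identity in $C^1$. By the uniform continuity of $\theta$ and by \eqref{dominate}, we may fix $\tau$ so that $\F_\tau$ is positively transverse to $\Phi$, is $\epsilon/3$-close to $\F_W$ on $W$, and has a form $\theta_\tau$ satisfying
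\[
dr\wedge\theta_\tau\wedge\alpha_V\ge 2c>0\qquad\text{on }\{|r|\le\tau\}
\]
for some constant $c$. We also take $\tau$ so small that $\{|r|\le\tau\}\subset N$.

By Corollary~\ref{open}, there is a Lipschitz contact form $\alpha_W$, defined near $K=\{r\ge-\tau/2\}$, which is within $\epsilon/3$ of $\theta_\tau$ and satisfies
\[
dr\wedge\alpha_W\wedge\alpha_V\ge c\qquad\text{on }\{|r|\le\tau/2\}.
\]
For (1), join $\alpha_V$ to $\alpha_W$ by Lemma~\ref{glue} with $[a,b]=[\tau/4,\tau/2]$, and apply Lemma~\ref{smooth} with $A=V$. For (2), join them with $[a,b]=[-\tau/2,0]$, and apply Lemma~\ref{smooth} with $A=\{r\le-\tau\}$. In both cases the joined form takes the value $1$ on $Z$, so a sufficiently close smoothing is positive on $Z$. In the second case the joined form equals $\alpha_W$ on $W$, so the kernel of a sufficiently close smoothing is $\epsilon$-close to $\F_W$ there.

The negative case follows by reversing the orientation of $M$, and the last assertion follows from Theorem~\ref{fillable}.
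\end{proof}

\section{Attracting holonomy}\label{holonomy}

Kazez and Roberts apply their theorem to bracketed and $L$-bracketed foliations, where the initial structure is contact, and to attracting holonomy, where they start from a confoliation with horizontal boundary. We show that the last application also follows from Theorem~\ref{main}.

Take the prism $|x|\le1$, $|y|\le1$, $|z|\le(y+3)/2$, and identify $(x,-1,z)$ with $(x,1,z)$ for $|z|\le1$. An \emph{attracting neighborhood} for a foliation is a smoothly embedded copy of this solid torus whose vertical segments lie in flow lines and whose two slanted faces lie in leaves \cite[Definition~7.1]{KR1}.

\begin{thm}[{Kazez--Roberts \cite[Theorem~7.2]{KR1}}]\label{attracting}
Let $\F$ be a $C^{1,0}$-foliation of $M$, each leaf of which meets one of finitely many disjoint attracting neighborhoods. Then $M$ has smooth contact structures $\xi_+$ and $\xi_-$, positive and negative respectively, which are positively transverse to $\Phi$. If $\Phi$ preserves a volume form, then $(M,\xi_+)$ and $(-M,\xi_-)$ are weakly symplectically fillable and universally tight.
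\end{thm}

\begin{proof}
By symmetry and Theorem~\ref{fillable}, it is enough to produce a positive decomposition. We make the same construction in each attracting neighborhood. Replace $y$ by $(1-y)/2\in\R/\mathbb Z$. Choose the signs of $z$ and $x$ so that $Z$ is a positive multiple of $\partial_z$ and $(x,y,z)$ is positively oriented.

Following leaves once around the annulus $x=0$ defines a homeomorphism $h\colon[-2,2]\to[-1,1]$ of intervals in the line $x=y=0$. Choose a closed interval $J\subset(-1,1)$ containing $h([-1,1])$ in its interior. Then $h(J)\subset\Int J$, the leafwise arcs from $J$ to $h(J)$ lie in the interior of the neighborhood, and every leaf that meets the neighborhood meets $J$.

Apply Theorem~\ref{lipschitz} with $K=O=M$ and $\epsilon$ small, and replace $\F$, $J$, $h$ by $\G$, $g^{-1}(J)$, $g^{-1}hg$. We still have $h(J)\subset\Int J$, the arcs still lie in the interior of the neighborhood, and every leaf meets the interval $J$ of some neighborhood. Now the arcs are the solutions $\zeta_c(y)$, $c=\zeta_c(0)\in J=[c_-,c_+]$, of a Lipschitz equation $dz/dy=a(y,z)$. Consider the two curves
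\[
z=\zeta_{c(y)}(y),\qquad c(y)=(1-y)\,h(c_\pm)+y\,c_\pm,\qquad 0\le y\le1 .
\]
Each is closed, since it begins and ends at height $h(c_\pm)$. By Gronwall's inequality they are Lipschitz, the slope of the upper one exceeds $a$ by at least a positive constant, and the slope of the lower one falls short of $a$ by at least a positive constant. Convolution gives smooth periodic functions $z_-<z_+$ with
\[
\pm\bigl(z_\pm'(y)-a(y,z_\pm(y))\bigr)>0\qquad\text{and}\qquad h^2(J)\subset(z_-(0),z_+(0)).
\]
For small $x_0>0$, let $V=\{|x|\le x_0,\ z_-(y)\le z\le z_+(y)\}$. Every leaf of $\G$ meets one of these solid tori. On $V$ put
\[
\gamma=dx+\tfrac{x}{2}\,dy,\qquad \alpha_n=dz+z\,dy-n\gamma,\qquad n>0 .
\]
Then $\alpha_n(Z)>0$ and $\alpha_n\wedge d\alpha_n=\frac n2\,dx\wedge dy\wedge dz$.

It remains to check \eqref{dominate}, which is unaffected by positive rescaling. Let $\theta$ define $\G$, scaled so that $\theta(\partial_z)=1$. On the faces $x=\pm x_0$ we have $\nu=\pm dx$ and
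\[
\nu\wedge\gamma\wedge\theta=\tfrac{x_0}{2}\,dx\wedge dy\wedge dz>0 .
\]
On the faces $z=z_\pm(y)$ we have $\nu=\pm(dz-z_\pm'\,dy)$, and at $x=0$,
\[
\nu\wedge\gamma\wedge\theta=\pm(z_\pm'-a)\,dx\wedge dy\wedge dz>0 .
\]
This inequality holds on the whole face once $x_0$ is small. Hence, for large $n$,
\[
\nu\wedge\theta\wedge\alpha_n=n\,\nu\wedge\gamma\wedge\theta+O(1)>0
\]
on every face. So the solid tori, with the contact structures $\ker\alpha_n$ and with $\G$ on their complement, form a positive decomposition, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
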